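# Jet differentials and the osculating curves of hypersurfaces of $\mathbb P^{n+1}$

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper proves vanishing theorems for the spaces $H^0(X,E_{k,m})$ of Green–Griffiths jet differentials of order $k$ and weight $m$ on a smooth complex hypersurface $X\subset\mathbb P^{n+1}$ of degree $d$, in the range $k\ge n$. For $k=n$ they determine the order of growth of the least degree in which such differentials can occur: this degree lies between $n^2/3$ and $n^2+2n$. The paper ends with a lower bound for the order $k$ in terms of the degree. It shows that on a general hypersurface of degree $n+3$ no order linear in $n$ is sufficient.

Jet differentials vanishing on an ample divisor are differential equations satisfied by all entire curves in $X$, see [De97]. They are a main tool for the conjectures of Green–Griffiths–Lang and Kobayashi, where the expected bounds on $d$ are linear in $n$. One would therefore like to know for which pairs $(k,d)$ they exist.

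P. Brückmann [Br71] proved that $X$ has no symmetric differentials if $n\ge2$. E. Rousseau [Ro06] excluded order 2 for $n=3$. S. Diverio [Di08] excluded every order $k<n$, by applying a theorem of Brückmann and Rackwitz to the graded pieces of $E_{k,m}$. He then showed that order $n$ suffices if $d$ is large [Di09]. Order $n$ is the one used for the effective degeneracy theorem of [DMR10] and for its polynomial version in [BeKi24]. At the other end, J. Merker [Me10] and J.-P. Demailly [De11] obtained jet differentials for all $d\ge n+3$, but of very large order.

For $k\ge n$ the graded pieces contain powers of $K_X$, and Diverio's argument no longer applies when $X$ is of general type. The vanishing results for such $X$ that we know in this range, for example [HHMX26], restrict the weight or the twist. As far as we know, it had not been excluded that order $n$ works for all $d\ge n+3$.

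We show in theorem A that no smooth hypersurface of degree $d\le n^2/3$ has a jet differential of order $n$, whatever the weight. The classical Wronskian on the Fermat hypersurface shows that this is sharp up to the constant. In particular, no argument based on jet differentials of order $n$ on $X$ can reach a subquadratic degree bound.

The proof replaces a jet differential by its initial form along the jets of the conics osculating $X$. This form is then restricted to a fiber of a higher order tangent map. For symmetric differentials, restriction to the fibers of the tangent map is the technique of [BoDeO08, theorem A]. In our situation the restriction has poles, and the point is to show that it has more zeros than poles.

In the last section conics are replaced by rational curves of higher degree. A jet differential forces a certain enumerative problem for these curves to have far fewer solutions than its Bézout number, while averaging over the equation of $X$ gives a lower bound for the number of solutions. The outcome is theorem B: for $n$ large and $n+2\le d\le n^{11/10}$, a general $X$ has no jet differentials of order
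$$k\le n+\tfrac1{10}\min\Big\{\frac{n^2}{d-n},\,n^{11/10}\Big\}.$$
We do not know if this second bound has the right order of magnitude.

## 1. Jet differentials of order $n$ on hypersurfaces of $\mathbb P^{n+1}$

### 1.1 Preliminaries

Let $n\ge2$, $N=n+2$ and $V=\mathbb C^N$. Let $X=\{F=0\}$ be smooth of degree $d$, and let $\hat X\subset V\setminus\{0\}$ be the cone over $X$. A section of $E_{k,m}$ is a regular function on the space of $k$-jets of germs $(\mathbb C,0)\to X$ which is multiplied by $\rho^m$ under $t\mapsto\rho t$. We always take $m\ge1$. The vanishing of $H^0(X,E_{k,m})$ for all $m$ also excludes jet differentials that are of lower order, invariant, or negatively twisted.

To $x=(x_0,\dots,x_k)\in V^{k+1}$ associate $x(t)=\sum x_at^a$, and write
$$F(x(t))=\sum F_j(x)t^j,\qquad dF_{x(t)}=\sum g_j(x)t^j,\quad g_j(x)\in V^*.$$
With $g_j=0$ for $j<0$, one has
$$\partial F_j/\partial x_a=g_{j-a}.\tag{1.1.1}$$
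Hence $J=\{x_0\ne0,\ F_0=\dots=F_k=0\}$ is an iterated affine bundle over $\hat X$. It is smooth and irreducible, and it maps onto the $k$-jets of $X$.

For $1\le f\le k$ set
$$Z_f=J\cap\{x_{f+1}=\dots=x_k=0\}\subset V^{f+1}.$$
Its points are the parametrized rational curves of degree at most $f$ having contact at least $k+1$ with $X$ at $t=0$. A point of $Z_f$ is called *regular* if the differentials of $F_0,\dots,F_k$, as functions on $V^{f+1}$, are independent there. A function $P$ has *type* $(\nu,w)$ if
$$P(c\,x(\rho t))=c^{-\nu}\rho^{w}P(x(t)),\qquad c,\rho\in\mathbb C^*.\tag{1.1.2}$$

**Lemma 1.1.** *Assume $H^0(X,E_{k,m})\ne0$, and let $Z^\circ$ be a connected component of the regular locus of $Z_f$. Then $Z^\circ$ carries a nonzero regular function of type $(\nu,w)\ne(0,0)$, with $\nu\ge0$ and $w\in\mathbb Z$.*

*Proof.* A nonzero section gives a nonzero function on $J$ of type $(0,m)$. Along $Z^\circ$ the variety $J$ is transversal to the subspace $V^{f+1}$. So the coordinates of $x_{f+1},\dots,x_k$ form a frame of the conormal bundle of $Z^\circ$ in $J$.

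Let $\nu$ be the order of vanishing of the function along $Z^\circ$. Its initial form is a homogeneous polynomial of degree $\nu$ in these coordinates, with coefficients regular on $Z^\circ$. Take a nonzero coefficient, belonging to a monomial of degree $\nu_a$ in $x_a$. It has type $(\nu,\,m-\sum a\nu_a)$, which is $(0,m)$ if $\nu=0$. ∎

### 1.2 Osculating conics

The next two lemmas are generic smoothness arguments. For osculating lines, statements of this kind go back to J. Landsberg [La99].

**Lemma 1.2.** *Let $(x_1,\dots,x_f)\in V^f$ be general. Then $g_0,\dots,g_k$ are linearly independent at every point $(x_0,x_1,\dots,x_f)$ of $Z_f$.*

*Proof.* Stratify $Z_f$ by smooth subvarieties and apply generic smoothness to the projection to $V^f$. At a point over a general $(x_1,\dots,x_f)$, the Zariski tangent space of $Z_f$ maps onto $V^f$. By (1.1.1), for each $y_1\in V$ there is then a $y_0\in V$ with
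$$g_j(y_0)+g_{j-1}(y_1)=0,\qquad 0\le j\le k.$$
Suppose $\sum_{j\le s}c_jg_j=0$, with $c_s\ne0$ and $s\le k$ minimal. Then $s\ge1$, since $g_0\neq0$. The displayed equations give $\sum c_jg_{j-1}=0$, contradicting minimality. ∎

**Lemma 1.3.** *Let $d\ge n+2$ and $k=n$. Exactly one connected component $Z^\circ$ of the regular locus of $Z_2$ dominates $\hat X$ via $x\mapsto x_0$. A nonzero regular function of type $(\nu,w)$ on $Z^\circ$ has $w\ge0$.*

*Proof.* Consider the points of $Z_2$ for which $[x(t)]$ is a nonconstant curve and the differentials of $F_1,\dots,F_n$ with respect to $(x_1,x_2)$ are dependent. We claim that they do not dominate $\hat X$.

Suppose an irreducible component $\Sigma$ of this locus does. Since $X$ is not uniruled, the general curve of $\Sigma$ is not contained in $X$. The closure of the image of
$$\Sigma\times\mathbb C\to V,\qquad (x,t)\mapsto x(t),$$
is irreducible and strictly contains the hypersurface $F=0$, so it is $V$. The vector $tx'(t)$ is tangent to $\Sigma$, because $\Sigma$ is invariant under $t\mapsto\rho t$. Hence, for general $x\in\Sigma$ and $t_0\in\mathbb C$, evaluation at $t_0$ maps $T_x\Sigma$ onto $V$.

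Define a vector bundle $\mathcal K$ on $\mathbb P^1$ by
$$0\to\mathcal K\to V\otimes\mathcal O_{\mathbb P^1}\xrightarrow{\ dF_{x(t)}\ }\mathcal O/(t^{n+1})\to0 .$$
As $T_x\Sigma\subset H^0(\mathcal K(2))$, the bundle $\mathcal K(2)$ is generically generated by its sections. Therefore $H^1(\mathcal K(1))=0$, and $V$-valued polynomials of degree at most 1 map onto $\mathbb C[t]/(t^{n+1})$. Multiplying by $t$ shows that the differentials of $F_1,\dots,F_n$ with respect to $(x_1,x_2)$ are independent. This contradiction proves the claim.

The fiber of $Z_2$ over a general $x_0$ is defined by $n$ equations in $V^2$. By the claim, outside the plane $\{x_1,x_2\in\mathbb Cx_0\}$ it is smooth of dimension $n+4$ and consists of regular points. So it is a normal complete intersection. It is connected, being a weighted cone, and hence irreducible. This gives the first assertion.

A nonzero regular function on $Z^\circ$ extends to the general fiber by normality. There it is the restriction of a polynomial in $x_1,x_2$, and so $w\ge0$. ∎

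**Theorem A.** *Let $X\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $d\le n^2/3$. Then for all $m\ge1$:*
$$H^0(X,E_{n,m})=0.$$

*Proof.* If $d\le n+1$, then $X$ is rationally connected and no positive tensor power of $\Omega^1_X$ has a nonzero section [Ko96, V.2.13 and IV.3.8]. The result follows, since $E_{n,m}$ is filtered by tensor products of symmetric powers of $\Omega^1_X$. So assume $d\ge n+2$, which forces $n\ge5$.

Suppose there is a nonzero section. Lemmas 1.1 and 1.3 give a nonzero regular function $P$ on $Z^\circ\subset Z_2$ of type $(\nu,w)$, with $\nu,w\ge0$ and $\nu+w>0$. For general $(p,q)\in V^2$ let
$$\Gamma=\{x_0\in V:\ F_j(x_0,p,q)=0,\ 0\le j\le n\}.$$
By lemma 1.2, $\Gamma\setminus\{0\}$ is a smooth curve. The corresponding points $(x_0,p,q)$ are regular, and by (1.1.1) the map $Z_2\to\hat X$ is a submersion at them. So they lie in $Z^\circ$. Since $(p,q)$ is general, $P$ does not vanish identically on any component of $\Gamma$.

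We first examine $\Gamma$ at the origin. The form of lowest degree in $x_0$ of $F_j(x_0,p,q)$ is $\partial_p^jF/j!$. By lemma 1.2 with $f=1$, these $n+1$ forms meet transversally in $\mathbb P^{n+1}$. Hence
$$\operatorname{mult}_0\Gamma=\prod_{j=0}^n(d-j),\tag{1.2.1}$$
and every point $(\xi,p,0)$ of $Z_2$ is regular.

Put $\rho=|x_0|$. As $x_0\to0$ on $\Gamma$, the points $(x_0/\rho,\,p,\,\rho q)$ of $Z^\circ$ accumulate only at such points $(\xi,p,0)$. So they stay in a compact subset of $Z^\circ$, and (1.1.2) gives
$$P=O\big(|x_0|^{-\nu-w}\big)\qquad\text{as }x_0\to0.\tag{1.2.2}$$

Next we examine $\Gamma$ at infinity. Put $\gamma_i=d(\partial^i_qF)/i!$. The form of highest degree of $F_{2i}$ is $\partial_q^iF/i!$, and that of $F_{2i+1}$ is $\gamma_i(p)$. Apply lemma 1.2 with $f=1$ and order $\lfloor n/2\rfloor$. It shows that the $\gamma_i$, $2i\le n$, are independent at every point of
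$$Y=\{\partial_q^iF=0,\ 0\le 2i\le n\}\subset\mathbb P^{n+1}.$$
So $Y$ has the expected dimension, and for general $p$ the forms $\gamma_i(p)$, $2i+1\le n$, cut out a finite subset of $Y$. Hence
$$\deg\Gamma=\prod_{j=0}^n\big(d-\lceil j/2\rceil\big).\tag{1.2.3}$$

At a point $(\xi,0,q)\in Z_2$ one has
$$dF_{2i}=\gamma_i(dx_0)+\gamma_{i-1}(dx_2),\qquad dF_{2i+1}=\gamma_i(dx_1),$$
with $\gamma_{-1}=0$. So this point is regular. Using the points $(\rho^2x_0,\,\rho p,\,q)$ with $\rho=|x_0|^{-1/2}$, we get as before
$$P=O\big(|x_0|^{-\nu-w/2}\big)\qquad\text{as }x_0\to\infty.\tag{1.2.4}$$

Now view $P$ on the normalization of the projective closure of $\Gamma$. Its poles lie over the origin, and by (1.2.2) they number at most $(\nu+w)\operatorname{mult}_0\Gamma$. By (1.2.4) it has at least $(\nu+w/2)\deg\Gamma$ zeros. Therefore $\operatorname{mult}_0\Gamma\ge\frac12\deg\Gamma$.

On the other hand, (1.2.1) and (1.2.3) give
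$$\frac{\operatorname{mult}_0\Gamma}{\deg\Gamma}\le\prod_{j=0}^n\Big(1-\frac{\lfloor j/2\rfloor}{d}\Big)\le\exp\Big(-\frac{n^2-1}{4d}\Big)\le e^{-0.72}<\frac12 ,$$
since $n\ge5$ and $d\le n^2/3$. This is a contradiction. ∎

The matching example is the classical Wronskian used by Green and Nadel, see [De97, section 11]. We recall it for completeness.

**Proposition 1.4.** *On the Fermat hypersurface of degree $d\ge n$, the bundle $E_{n,n(n+1)/2}\otimes\mathcal O_X(n^2+2n-d)$ has a nonzero section invariant under reparametrization.*

*Proof.* Let $z_1(t),\dots,z_N(t)$ be the coordinates of $x(t)$. On $J$ one has $\sum z_i^d\equiv0\pmod{t^{n+1}}$. So the Wronskian at $t=0$ of $n+1$ of the functions $z_i^d$ does not depend, up to sign, on the one omitted. It is therefore divisible by $\prod_{i=1}^N z_i(0)^{d-n}$. It is nonzero because $(z_1^d:\dots:z_{n+1}^d)$ is a finite map $X\to\mathbb P^n$. The quotient is an invariant jet differential with twist $(n+1)d-(n+2)(d-n)=n^2+2n-d$. ∎

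**Corollary 1.5.** *Let $\delta(n)$ be the least degree of a smooth hypersurface of $\mathbb P^{n+1}$ having a nonzero jet differential of order $n$. Then*
$$n^2/3<\delta(n)\le n^2+2n .$$
*If the differential is required to be invariant and to vanish on an ample divisor, the same holds with upper bound $(n+1)^2$.*

## 2. The nonexistence of jet differentials of higher order

### 2.1 Counting osculating rational curves

In this section $F$ is general, $K=k+1$, $Z=Z_f$, and
$$d\ge n+2,\qquad 2\le f\le k\le f(n-2f).\tag{2.1.1}$$
In particular $k\le df$.

**Lemma 2.1.** *$Z$ is irreducible and normal, of codimension $K$ in $V^{f+1}$. Its nonregular points have codimension at least 2 in $Z$. At its general point $x_0,\dots,x_f$ are linearly independent.*

*Proof.* Let $x_0\ne0$, and let $x_0,\dots,x_f$ span a space of dimension $f+1-g$. Such points have codimension at least $g(N-f)$. The orders at $t=0$ of the nonzero polynomials $\ell(x(t))$, $\ell\in V^*$, form a set $A\subset\{0,\dots,f\}$ with $f+1-g$ elements, containing $0$.

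Using products of linear forms, one sees that the rank of the linear map $F\mapsto(F_j(x))_{j\le k}$ is at least the number of integers in $[0,k]$ which are sums of $d$ elements of $A$. If $g=0$, the rank is therefore $K$. By Bertini's theorem all points of $Z$ with $g=0$ are regular.

Let $g\ge1$ and $a=\max A$. The sums $a'+ia$, with $a'\in A\setminus\{a\}$ and $0\le i<\lfloor k/f\rfloor$, are distinct and at most $k$. So the rank is at least $(f-g)\lfloor k/f\rfloor$. By (2.1.1), this part of $Z$ has codimension in $V^{f+1}$ at least
$$g(N-f)+(f-g)\lfloor k/f\rfloor\ \ge\ f\lfloor k/f\rfloor+g(f+2)\ \ge\ K+2 .$$
Thus $Z$ is a normal complete intersection in $\{x_0\ne0\}$. It is connected, since $t\mapsto\rho t$ contracts it onto $\hat X$. Hence it is irreducible. ∎

Let $e=(e_0,\dots,e_f)$ be integers with $0\le e_a<N$ and $\sum e_a=K$. Denote by $\Delta(e)$ the number of points of $Z\cap(\Lambda_0\times\dots\times\Lambda_f)$, where $\Lambda_a\subset V$ is a general affine subspace of dimension $e_a$. It does not depend on the general $F$.

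Fix an integer $\mu>f$ and put
$$h_a=\mu-a,\qquad R(e)=\frac{\Delta(e)\prod_a h_a^{e_a}}{\prod_{j=0}^k(d\mu-j)} .$$

**Proposition 2.2.** *If $H^0(X,E_{k,m})\ne0$ for some $m\ge1$, then for all $e$:*
$$R(e)\le(1-1/\mu)^{N-e_0-1}.$$

*Proof.* By lemmas 1.1 and 2.1 there is a nonzero regular function $P$ on $Z$ of type $(\nu,w)\neq(0,0)$, with $\nu\ge0$. Where the coordinate $x_{0,i}$ is nonzero, $P$ is a sum of terms
$$x_{0,i}^{-\nu-b}\cdot(\text{a polynomial in }x_0/x_{0,i})\cdot(\text{a monomial of degree }b\text{ and weight }w\text{ in }x_1,\dots,x_f).\tag{2.1.2}$$
Here $x_a$ has weight $a$, so $0\le b\le w$.

Choose general coordinates on $V$, and let $\pi:V^{f+1}\to V^{f+1}$ be the finite flat map given by $x_{a,i}=y_{a,i}^{h_a}$. In the variables $y$, the polynomial $F_j$ is homogeneous of degree $d\mu-j$, and $P$ is homogeneous of degree $-\mu\nu-w$. The closure $W_0$ of $\pi^{-1}(Z)$ is a cone of degree at most $\prod(d\mu-j)$.

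Let $\ell_1,\dots,\ell_{N-e_0-1}$ be general linear forms on $V$. Define $W_s$ to be the closure of
$$W_{s-1}\cap\{\ell_s(x_0)=0\}\setminus\{x_0=0\}.$$
By generality, $P$ does not vanish identically on any component of any $W_s$. We claim that
$$\deg W_s\le(\mu-1)\deg W_{s-1}.\tag{2.1.3}$$

Let $W$ be the normalization of the projectivization of a component of $W_{s-1}$. The $x_{0,i}$ are sections of $\mathcal O_W(\mu)$. Let $D$ be their largest common divisor. The function $P$ is a rational section of $\mathcal O_W(-\mu\nu-w)$. At each prime divisor apply (2.1.2), choosing $i$ so that $x_{0,i}$ has the least order. This gives $\operatorname{div}P\ge-(\nu+w)D$.

Taking degrees, $(\nu+w)\deg D\ge(\mu\nu+w)\deg W$, and so $\deg D\ge\deg W$. The divisor of $\ell_s(x_0)$ has degree $\mu\deg W$ and contains $D$, which is supported in $\{x_0=0\}$. This proves (2.1.3).

A general $\Lambda_0$ is defined by the $\ell_s$ and one more affine equation. The $\Delta(e)$ points have nonzero coordinates, so they have $\Delta(e)\prod h_a^N$ preimages under $\pi$. These preimages are isolated points of the intersection of $W_{N-e_0-1}$ with one hypersurface of degree $\mu$ and, for each $a\ge1$, with $N-e_a$ hypersurfaces of degree $h_a$. By Bézout's inequality,
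$$\Delta(e)\prod_a h_a^N\le\prod_j(d\mu-j)\cdot(\mu-1)^{N-e_0-1}\,\mu\prod_{a\ge1}h_a^{N-e_a}.$$
Since $h_0=\mu$, this is the assertion. ∎

### 2.2 A lower bound for the count

We bound $R(e)$ from below by averaging over $F$. Let $M=N-f-1$. For $0\le j\le k$ and $0\le a\le f$ put
$$p_{ja}=\frac{\binom fa\binom{df-f}{j-a}}{\binom{df}j},\qquad \beta_{ja}=\frac{d\,p_{ja}h_a}{d\mu-j},\qquad u_a=\sum_{j=0}^k\beta_{ja}.$$
For fixed $j$ the $p_{ja}$ form a hypergeometric law with mean $j/d$. Hence $\sum_a\beta_{ja}=1$.

Let $z^i_b$, for $1\le i\le M$ and $-f\le b\le k$, be independent standard complex Gaussian variables. Consider the matrix with rows $j$, columns $(a,i)$ and entries $\sqrt{\beta_{ja}}\,z^i_{j-a}$. Take its $K\times K$ minors having, for each $a$, exactly $e_a$ columns with first index $a$. Let $Q(e)$ be the expected sum of their squared moduli.

**Lemma 2.3.** *Assume $d,K\le N^2$ and $e_a\le M$ for all $a$. Then, with $C$ an absolute constant,*
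$$R(e)\ge N^{-Cf^2}\,Q(e)\prod_a\frac{(M-e_a)!}{M!}.$$

*Proof.* Take $F$ Gaussian, with $\mathbb E\,F(y)\overline{F(y')}=\langle y,y'\rangle^d$. Let $r_a=\binom fa$, and let
$$\omega_a=\frac i{2\pi}\partial\bar\partial\log\big(r_a/N+|x_a|^2\big),$$
a Fubini–Study form on the $a$-th factor. By Crofton's formula, almost surely $\Delta(e)=\int_Z\bigwedge_a\omega_a^{N-e_a}$.

Put $\epsilon=1/(dK)$ and $\eta=\epsilon/(2f+2)$. Let $B\subset V^{f+1}$ be defined by
$$r_a<|x_a|^2<(1+\eta)r_a,\qquad|\langle x_a,x_b\rangle|<\eta|x_a||x_b|\quad(a\ne b).$$
On $B$ the Gram matrix of the $x_a$ lies between $(1-\epsilon)\operatorname{diag}(r_a)$ and $(1+\epsilon)\operatorname{diag}(r_a)$.

For the probability measure $\sigma=\bigwedge\omega_a^N$, the norms and directions of the $x_a$ are independent, and the directions are uniform. The variable $N|x_a|^2/r_a$ has distribution function $(s/(1+s))^N$. So each condition on a norm has probability at least $\eta/20$. The projection of a uniform unit vector onto a given $a$-dimensional subspace has norm less than $\eta$ with probability at least $\eta^{2a}$. Hence
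$$\sigma(B)\ge(\eta/20)^{f+1}\eta^{f(f+1)},\qquad \eta\ge N^{-6}.\tag{2.2.1}$$

Let $G(x)$ be the covariance matrix of $F_0(x),\dots,F_k(x)$, which is nondegenerate on $B$. The Kac–Rice formula [AzWs09, chapter 6] states that on $B$ the expectation of the current of integration over $Z$ is the form
$$\frac1{\det G}\ \mathbb E\Big[\bigwedge_j\frac i{2\pi}dF_j\wedge\overline{dF_j}\ \Big|\ F_0=\dots=F_k=0\Big].$$
It follows that
$$\Delta(e)\ge\prod_a\frac{(N-e_a)!}{N!}\int_B\frac{S(x)}{\det G(x)}\,d\sigma.\tag{2.2.2}$$
Here $S(x)$ is the conditional expectation of the sum of the squared moduli of the maximal minors of the Jacobian of $(F_j)$ having $e_a$ columns from the $a$-th factor. The Jacobian is written in bases orthonormal for the $\omega_a$.

The matrix $G$ consists of coefficients of $\langle x(s),x(t)\rangle^d$ in $s$ and $\bar t$. It is monotone in the Gram matrix, being obtained from the $d$-th tensor power of that matrix by a fixed congruence. For the Gram matrix $\operatorname{diag}(r_a)$ one has $\langle x(s),x(t)\rangle=(1+s\bar t)^f$. Therefore on $B$
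$$\det G\le(1+\epsilon)^{dK}\prod_j\binom{df}j\le3\prod_j\binom{df}j .$$

Let $v_1,\dots,v_M$ be an orthonormal basis of the orthogonal complement of $x_0,\dots,x_f$. The vectors $(r_a/N+|x_a|^2)^{1/2}v_i$ are orthonormal for $\omega_a$. In $S(x)$ we keep only the minors formed with these columns. By (1.1.1) their entries are the $g_{j-a}(v_i)$, multiplied by column factors at least $\sqrt{r_a}$.

Differentiating $\langle y,y'\rangle^d$ shows that the $M$ polynomials $dF_{x(t)}(v_i)$ are independent of each other and of $F(x(t))$. Each has covariance $d\langle x(s),x(t)\rangle^{d-1}$. So the conditioning has no effect, and the covariance matrix of $(g_b(v_i))_b$ is at least
$$(1-\epsilon)^d\operatorname{diag}\Big(d\binom{df-f}b\Big).$$

The mean squared modulus of a holomorphic polynomial does not decrease when an independent centered complex Gaussian vector is added to its argument. We may therefore use this diagonal covariance. Since $(1-\epsilon)^{dK}\ge1/4$, the ratio $S/\det G$ is at least $1/12$ of the expected sum of squared minors for the entries $\sqrt{d\,p_{ja}}\,z^i_{j-a}$. Rescaling rows and columns,
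$$\frac{S(x)}{\det G(x)}\ge\frac1{12}\,Q(e)\,\frac{\prod_j(d\mu-j)}{\prod_ah_a^{e_a}} .$$
Combine this with (2.2.1), (2.2.2) and $(N-e_a)!/N!\ge N^{-f-1}(M-e_a)!/M!$. ∎

The entries of our Gaussian matrix are not independent, and we estimate $Q(e)$ by Schur–Weyl duality. The second moment argument below is an antisymmetric version of the one used by O'Donnell and Wright [ODWr16] for the estimation of spectra.

**Lemma 2.4.** *Let $T=\sqrt{2(2f+1)K}$, and assume $u_a\le M-2T$ for all $a$. Then there is an $e$ with $|e-u|\le T$ in the Euclidean norm and*
$$Q(e)\prod_a\frac{(M-e_a)!}{M!}\ge\frac12(K+1)^{-f-1}M^{-T\sqrt{f+1}}.$$

*Proof.* Let $U$ and $H$ be Hermitian spaces with orthonormal bases $(\varepsilon_a)_{0\le a\le f}$ and $(\xi_b)_{-f\le b\le k}$. The vectors
$$\phi_j=\sum_a\sqrt{\beta_{ja}}\,\varepsilon_a\otimes\xi_{j-a}$$
are orthonormal. Let $\tau\in U^{\otimes K}\otimes H^{\otimes K}$ be their antisymmetrized product, normalized to have length 1. Put $z^i=\sum z^i_b\xi_b$. The minor with columns $(a_s,i_s)$, $1\le s\le K$, is $\sqrt{K!}$ times the pairing of $\tau$ with $\bigotimes_s(\varepsilon_{a_s}\otimes z^{i_s})$.

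For $\pi\in S_K$ write $\pi_U$ and $\pi_H$ for its actions on $U^{\otimes K}$ and $H^{\otimes K}$, and $c(\pi)$ for its number of cycles. Let $\Pi_e$ be the projector onto the weight space $e$ of $U^{\otimes K}$. Wick's formula and the antisymmetry of $\tau$ give
$$Q(e)=\sum_\pi M^{c(\pi)}\langle\Pi_e\pi_H\tau,\tau\rangle=\sum_\pi\operatorname{sgn}(\pi)M^{c(\pi)}\langle\Pi_e\pi_U\tau,\tau\rangle .$$

Let $\Pi_\lambda$ be the projector onto the $S_K$-isotypic component of $U^{\otimes K}$ indexed by the partition $\lambda=(\lambda_0\ge\dots\ge\lambda_f)$. We use two formulas of Jucys [Ju74]. On this component, $\sum\operatorname{sgn}(\pi)M^{c(\pi)}\pi$ acts by the scalar
$$\chi(\lambda)=\prod_a\prod_{0\le b<\lambda_a}(M+a-b),$$
and the sum of all transpositions acts by $\sum_a\sum_{0\le b<\lambda_a}(b-a)$. Note that $\chi(\lambda)=0$ if $\lambda_0>M$, and that otherwise $\chi(\lambda)\ge\prod_aM!/(M-\lambda_a)!$. We obtain
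$$Q(e)=\sum_\lambda\chi(\lambda)\,|\Pi_e\Pi_\lambda\tau|^2.\tag{2.2.3}$$

Regard $|\Pi_e\Pi_\lambda\tau|^2$ as a probability law on the pairs $(e,\lambda)$, where $e$ runs over all weights. Then $\mathbb E\,e=u$.

Let $\varrho_j\ge0$ be the partial trace over $U$ of the projector onto $\phi_j$. Expanding $\tau$, the expectation of twice the sum of the transpositions acting on $U^{\otimes K}$ is
$$\sum_{j,j'}\Big(\sum_a\beta_{ja}\beta_{j'a}-\operatorname{tr}(\varrho_j\varrho_{j'})\Big)\le|u|^2 .$$
On the component $\lambda$ this operator acts by $\sum_a\lambda_a(\lambda_a-1-2a)\ge|\lambda|^2-(2f+1)K$. Hence
$$\mathbb E|\lambda|^2\le|u|^2+(2f+1)K .$$

Let $e^*$ be $e$ arranged in decreasing order. If $\Pi_e\Pi_\lambda\ne0$, then $\lambda$ dominates $e^*$. Summation by parts gives $\langle\lambda-e^*,e^*\rangle\ge0$, that is, $|\lambda-e^*|^2\le|\lambda|^2-|e|^2$. Therefore
$$\mathbb E\big(|\lambda-e^*|^2+|e-u|^2\big)\le\mathbb E|\lambda|^2-|u|^2\le T^2/2 .$$

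So with probability at least $1/2$, both $|\lambda-e^*|$ and $|e-u|$ are at most $T$. For such pairs $\lambda_0\le M$, and
$$\chi(\lambda)\prod_a\frac{(M-e_a)!}{M!}\ge M^{-\sum|\lambda_a-e^*_a|}\ge M^{-T\sqrt{f+1}}.$$
There are at most $(K+1)^{f+1}$ values of $e$, so the result follows from (2.2.3). ∎

### 2.3 The vanishing theorem

**Theorem B.** *There is an $n_0$ with the following property. Let $n\ge n_0$, and let $X\subset\mathbb P^{n+1}$ be a general hypersurface of degree $d$, where $n+2\le d\le n^{11/10}$. Then for all $m\ge1$:*
$$H^0(X,E_{k,m})=0\qquad\text{if}\quad k\le n+\tfrac1{10}\min\Big\{\frac{n^2}{d-n},\,n^{11/10}\Big\}.$$

*Proof.* Put
$$\theta=\max\{(d-n)/n,\ n^{-1/10}\},\qquad\kappa=1+\frac1{10\theta}.$$
Then $n^{-1/10}\le\theta\le n^{1/10}$ and $d\le(1+\theta)n$. It is enough to treat $k=\lfloor\kappa n\rfloor$. Throughout the proof $n$ is large.

We first bound $\bar u_a=\sum_{j\le k}p_{ja}$. The number $p_{ja}$ is the probability that a random $f$-element subset of $\{1,\dots,df\}$ has exactly $a$ elements that are at most $j$. The $j\in\{0,\dots,df\}$ for which this happens form an interval $I_a$. The lengths of $I_0,\dots,I_f$ form a uniformly random composition of $df+1$, so they are identically distributed. Hence
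$$\bar u_a\le\mathbb E\min\{|I_a|,K\}=\bar u_0\le\frac{df+1}{f+1}.\tag{2.3.1}$$

If $\theta\le1/5$, take $f=\lfloor1/(2\theta)\rfloor\ge2$. Then $\kappa\le1+(f+1)/5\le4f/5$, so (2.1.1) holds. By (2.3.1),
$$\bar u_a\le1+n\Big(1-\frac1{2f+2}\Big).$$

If $\theta>1/5$, take $f=2$. Then $\kappa\le3/2$, and again (2.1.1) holds. Now $p_{j0}\le(1-j/(2d))^2$. Put $y=\kappa/(2+2\theta)\le5/8$. Comparison with an integral gives
$$\bar u_a\le1+\kappa n\Big(1-y+\frac{y^2}3\Big)\le1+n\Big(\kappa-\frac{3\kappa^2}{8(1+\theta)}\Big)\le1+n\Big(1-\frac1{40\theta}\Big).$$
The last step uses $\kappa^2\ge(\theta+1/5)/\theta$ and $(\theta+1/5)/(1+\theta)\ge1/3$.

In both cases $f\le n^{1/10}$ and $\bar u_a\le1+(1-s)n$, where $s=n^{-1/10}/40$. Take $\mu=\lceil4f/s\rceil=O(n^{1/5})$. Since $j\le df$, we have $\beta_{ja}\le p_{ja}\,\mu/(\mu-f)$, and so
$$u_a\le(1-s/2)\,n=n-n^{9/10}/80 .$$

Moreover $K=O(n^{11/10})$, so $T=O(n^{3/5})$ and $T\sqrt{f+1}=O(n^{13/20})$. Lemmas 2.3 and 2.4 therefore apply. They give an $e$ with $N-e_0-1\ge n^{9/10}/100$ and
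$$\log R(e)\ge-C'\,n^{13/20}\log n .$$
If $X$ had a nonzero jet differential of order $k$, proposition 2.2 would give
$$\log R(e)\le-(N-e_0-1)/\mu\le-c\,n^{7/10}.$$
Here $c$ and $C'$ are positive absolute constants. The two inequalities are incompatible for large $n$. ∎

**Remark.** The only conditions imposed on $F$ are that lemma 2.1 holds and that the finitely many numbers $\Delta(e)$ take their generic values. So theorem B holds on one Zariski open set for all $m$.

**Corollary 2.5.** *For $n\ge n_0$, a general hypersurface of degree $n+3$ in $\mathbb P^{n+1}$ has no nonzero jet differential of order at most $n^{11/10}/10$. In particular, the order in the existence theorems of [Me10] and [De11] cannot be taken linear in $n$.*

The exponent $11/10$ comes from the error terms in lemmas 2.3 and 2.4, and we have not optimized it.

**Question.** Is there a $c>0$ such that a general hypersurface of degree $n+3$ has no jet differentials of order at most $cn^2$?
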